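\documentclass[11pt, letterpaper]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{color}

\newcommand{\qqed}{\ \rule{6pt}{8pt}}
\newcommand{\sub}{\subseteq}
\newcommand{\sm}{\setminus}
\newcommand{\cP}{\mathcal P}
\newcommand{\cA}{\mathcal A}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\head}[1]{\par\bigskip\medskip\centerline{\large\bf #1}\nopagebreak\bigskip}
\newenvironment{stmt}[1]{\par\medskip\color{blue}{\bf #1}\quad\ignorespaces}{\par\medskip}

\begin{document}

\centerline{\large\bf The Sharp Additive Basis Conjecture}

\centerline{\large\bf Holds in Each Dimension for All Large Primes}

\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
{\bf Abstract.}\; For every $n$ and every sufficiently large prime $p$, we prove that any $p$
linear bases of $Z_p^n$ together form an additive basis. This is the conjectured number, and it
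cannot be lowered for $n\ge2$. In the same range we prove the permanent conjecture of Alon, Linial
and Meshulam, and show that an irredundant cover of $Z_p^n$ by hyperplanes with spanning normals
has more than $pn/2$ members, which is sharp for even $n$.

\head{Introduction}

By the Cauchy--Davenport theorem, the subset sums of any $p-1$ nonzero residues fill $Z_p$. The
corresponding question in $Z_p^n$ arose in the work of Jaeger, Linial, Payan and Tarsi on
nowhere-zero flows. Call a multiset of vectors an {\em additive basis} if its subset sums fill the
whole space. The Additive Basis Conjecture [JLPT, ALM] says that some number $c(p)$ of linear bases
always suffices. Its sharp form names the number.

\begin{stmt}{Conjecture 1}
For every prime $p$ and every $n$, any $p$ linear bases of $Z_p^n$, taken together as a multiset,
form an additive basis.
\end{stmt}

For $p\ge3$ and $n\ge2$, $p-1$ bases are not enough. In the plane, take $p-2$ copies of
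$\{e_1,e_2\}$ and one copy of $\{e_1+e_2,\,e_1-e_2\}$; no subset has sum $-e_2$. For larger $n$,
add $e_3,\dots,e_n$ to each basis.

The case $n=2$ of Conjecture 1 follows from a theorem of Peng [Pe]. Alon, Linial and Meshulam [ALM]
showed that $O(p\log n)$ bases suffice. Nagy, Pach and Tomon [NPT] showed that $p$ bases suffice
for $p\ge5$ if the coefficient set $\{0,1\}$ is replaced by a suitable set of size $O(\log p)$.
Yu [Yu] recently proved that four bases suffice for $p=3$ in every dimension. The approach of [ALM]
and [Yu] is through the following stronger statement.

\begin{stmt}{Conjecture 2}
[ALM]\; Let $B_1,\dots,B_p$ be nonsingular $n\times n$ matrices over a field of characteristic
$p$. Stack $p-1$ copies of $(B_1\ B_2\ \cdots\ B_p)$. Some $(p-1)n$ columns of the resulting
matrix have nonzero permanent.
\end{stmt}

We prove both conjectures in each dimension for all but finitely many primes. Call a finite family
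of linear forms {\em $p$-sparse} if every subspace $G$ of linear forms contains at most $p\dim G$
of its members, counted with repetition. A union of $p$ bases is $p$-sparse.

\begin{stmt}{Theorem 3\; (Main Theorem)}
For every $n$ there is a number $p_0(n)$ with the following property. Over a field of
characteristic $p\ge p_0(n)$, every $p$-sparse family $\ell_1,\dots,\ell_m$ of linear forms in
$x_1,\dots,x_n$ has a linearly independent subfamily $(\ell_j)_{j\in J}$ such that
\[
\prod_{j\notin J}\ell_j\ \notin\ (x_1^p,\dots,x_n^p).
\]
\end{stmt}

\begin{stmt}{Corollary 4}
Let $p\ge p_0(n)$. Then Conjectures 1 and 2 hold for $n$ and $p$. More generally, let
$v_1,\dots,v_m\in Z_p^n$, and let $A_1,\dots,A_m\sub Z_p$ be nonempty sets with
\[
\sum_{j:\ v_j\notin G}(|A_j|-1)\ \ge\ p\,(n-\dim G)\qquad\text{for every subspace }G\sub Z_p^n.
\]
Then $A_1v_1+\dots+A_mv_m=Z_p^n$.
\end{stmt}

Since only an independent set is discarded in Theorem 3, it also applies to covers by hyperplanes.
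A cover is {\em irredundant} if no proper subfamily is a cover.

\begin{stmt}{Corollary 5}
Let $p\ge p_0(n)$.

{\bf (1)}\, Let $\ell_1,\dots,\ell_m$ be linear forms on $Z_p^n$, and let $D_1,\dots,D_m\sub Z_p$
satisfy $\sum_{j:\,\ell_j\in G}(|D_j|+1)\le p\dim G$ for every subspace $G$ of linear forms. Then
some $x\in Z_p^n$ has $\ell_j(x)\notin D_j$ for all $j$.

{\bf (2)}\, An irredundant cover of $Z_p^n$ by affine hyperplanes whose normals have rank $n$ has
more than $pn/2$ members. For even $n$ there is one with $pn/2+1$ members.
\end{stmt}

Part (1) contains, for each rank and all large $p$, the choosability conjecture of DeVos [DV] and
the conjecture of Moghaddamzadeh recorded in [Ja]. The latter says that if a set of linear forms
over $Z_p$ is a union of at most $p/2$ independent sets, then at some point none of them vanishes.
It is known up to rank three; in rank four the bound of [Ja] has about $3p/8$ in place of $p/2$.
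Part (2) shows that a minimal blocking set (with respect to hyperplanes) which spans $PG(n-1,p)$
has more than $pn/2$ points. This is a version in every dimension of Blokhuis's bound $3(p+1)/2$
for the plane [Bl]. The bound of [NPT], valid for all $n$, is of order $n\log p/\log\log p$.

We do not prove Conjectures 1 and 2 in full. The threshold $p_0(n)$ depends on $n$, and it comes
from a compactness argument that gives no explicit value. In particular Theorem 3 does not contain
Yu's theorem, and it does not decide whether three bases suffice for $p=3$.

The proof starts from the remark that a permanent as in Conjecture 2 is nonzero exactly when a
certain differential form is not exact. If the family has a bounded number of distinct members, it
lifts modulo $p^2$, and the method of Deligne and Illusie [DI] produces such a form. This part is
close to the arguments of Hara [Ha] and of Mehta and Srinivas [MS] on reduction modulo large primes.
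But our families have up to $pn$ distinct members, and their incidences may occur only in
characteristic $p$. The main point is the reduction to a bounded family, Lemma 12 and Theorem 13.
We replace the required vanishing conditions by stronger ones, read off from a bounded partition of
the family, for which deletion and restriction can be used. Theorem 3 and its corollaries are
proved at the end.

\head{Definitions and Notation}

The ground field $k$ is algebraically closed of characteristic $p$. Extending the field changes
neither the hypothesis nor the conclusion of Theorem 3.

Let $L$ be a finite dimensional space of linear forms. A {\em family} in $L$ is a finite indexed
collection $E=(\ell_j)$ of nonzero elements. We write $E\cap G$ for the subfamily lying in a
subspace $G$, and $\cP(E)$ for the poset of subspaces other than $0$ and $L$ that are spanned by
members of $E$. If a subspace $Q$ contains no member of $E$, then $E/Q$ is the family of images in
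$L/Q$, with the same index set.

Let $\Omega(L)=\Sym L\otimes\bigwedge L$ be the algebra of polynomial differential forms. Give both
$x$ and $dx$ {\em weight} one, for $x\in L$. The forms of weight $N$ make up a complex
$\Omega_N(L)$ under $d$, graded by form degree. If $x_1,\dots,x_n$ is a basis of $L$ and $f$ is
homogeneous of degree $(p-1)n$, then
\begin{equation}\label{exact}
f\,dx_1\cdots dx_n\text{ is exact}\iff (x_1\cdots x_n)^{p-1}\text{ has coefficient $0$ in }f.
\end{equation}
Indeed, this monomial occurs in no partial derivative, while any other monomial of the same degree
has an exponent below $p-1$ and can be integrated.

For a subspace $G$, let $I_G$ be the ideal of $\Omega(L)$ generated by all $x$ and $dx$ with
$x\in G$. Put $I_G^e=\Omega(L)$ for $e\le0$. These ideals are stable under $d$, and we use the same
symbols for their homogeneous parts. A basis is {\em adapted} to a chain of subspaces if each of
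them is spanned by basis vectors. In such a basis, for $G$ in the chain, $I_G^e$ is spanned by the
monomials having at least $e$ factors $x_i$ or $dx_i$ with $x_i\in G$.

Given a finite poset $\cP$, a vector space $V$, and subspaces $F_G\sub V$ for $G\in\cP$, define a
complex $C(\cP,V,F)$ by
\[
C^s=\bigoplus_{|\sigma|=s}\ V\Big/\sum_{G\in\sigma}F_G,\qquad
(\delta v)_\sigma=\sum_{i=1}^s(-1)^{i-1}v_{\sigma\sm\{G_i\}} .
\]
Here $\sigma=\{G_1<\dots<G_s\}$ runs over the chains of $\cP$. The empty chain gives $C^0=V$.

Now let $\cP$ be a finite set of nonzero proper subspaces of $L$, and let $w$ be an integer valued
function on $\cP$. Taking $V=\Omega_N(L)$ and $F_G=I_G^{w(G)}$ gives a double complex. Its
{\em rows} are obtained by fixing the form degree. Denote its total complex, with differential
$\delta+(-1)^sd$, by
\[
K_N(L,\cP,w).
\]
Lowering $w$ or shrinking $\cP$ gives a surjection of complexes, which we call a {\em projection}.
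In particular there is a projection onto $\Omega_N(L)$.

When $\dim L=n$ and $N=pn$, call the complex {\em good} if the induced map
$H^n(K_N(L,\cP,w))\to H^n(\Omega_N(L))$ is nonzero. If the source of a projection is good, so is
the target. The converse holds if the projection is onto on $H^n$.

Finally, fix $n$ and let $\dim L\le n$. Given a function $\mu$ from the subfamilies of $E$ to the
nonnegative integers, with $\mu(\varnothing)=0$, write
\[
K[E]=K_{pn}(L,\cP(E),w),\qquad\text{where }w(G)=p\,\mu(E\cap G).
\]
The same $\mu$ and the same weight $pn$ are used for subfamilies and quotients of $E$.

\head{Supporting Results and Proofs}

The first two lemmas describe what happens when one member of $\cP$ is deleted, or one value of $w$
is changed.

\begin{stmt}{Lemma 6}

{\bf (1)}\, If $Y\in\cP$ is comparable with every member of $\cP$ and $F_Y=0$, then $C(\cP,V,F)$ is
acyclic.

{\bf (2)}\, Let $X\in\cP$. Suppose that $F_X=V$, or that $X$ has an {\em apex}: a member $Y\ne X$
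with $F_Y\sub F_X$, comparable with $X$ and with every member comparable with $X$. Then deleting
$X$ from $\cP$ induces an isomorphism on cohomology.
\end{stmt}

{\em Proof.}\; In (1) the chains come in pairs $\sigma$, $\sigma\cup\{Y\}$ with equal summands, so
the complex is the mapping cone of an isomorphism. In (2) the kernel of the deletion map is the sum
over the chains through $X$. It is zero in the first case, and is paired in the same way in the
second.\qqed

\medskip
We apply this to $K_N$ one row at a time.

\begin{stmt}{Lemma 7}

{\bf (1)}\, Lower $w$ at a single $G\in\cP$ from $e+1$ to $e\ge0$. The kernel of the projection is
\[
K_e(G,\cP_{<G},w)\otimes K_{N-e}(L/G,\cP_{>G},w-e),
\]
with all degrees raised by one. Here the members of $\cP_{>G}$ are taken modulo $G$.

{\bf (2)}\, If $0\le w'\le w$ and $\lceil w'/p\rceil=\lceil w/p\rceil$, then the projection
$K_N(L,\cP,w)\to K_N(L,\cP,w')$ is an isomorphism on cohomology.
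\end{stmt}

{\em Proof.}\; (1) Only chains $\sigma$ through $G$ contribute. There is a canonical isomorphism
$I_G^e/I_G^{e+1}\cong\Omega_e(G)\otimes\Omega(L/G)$. In a basis adapted to $\sigma$, the summand of
the kernel has as a basis the monomials with exactly $e$ factors from $G$ and fewer than $w(H)$
factors from each other $H\in\sigma$. For $H\subset G$ this is a condition on the first tensor
factor. For $H\supset G$ it says that the second has fewer than $w(H)-e$ factors from $H/G$.

(2) Lower the values one unit at a time; at each step $p\nmid e$. Contraction $\iota$ with the
Euler vector field preserves every ideal $I_H^{w(H)}$ of $\Omega(G)$, and $d\iota+\iota d=e$ on
$\Omega_e(G)$. So the first factor in (1) is acyclic.\qqed

\medskip
The next result connects these complexes with products of linear forms. It is an elementary
counterpart of the vanishing theorem for logarithmic forms of Esnault, Schechtman and Viehweg
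[ESV]; see [Eur, Liu] for related results in every characteristic.

\begin{stmt}{Theorem 8}
Let $E=(\ell_1,\dots,\ell_m)$ be a family in $L$, let $N\ge m$, and put $w(G)=|E\cap G|$. Let
$\cP\supseteq\cP(E)$, with $\cP\cup\{0,L\}$ closed under sums. Then the rows of $K_N(L,\cP,w)$ have
cohomology only in degree $s=0$. There it is spanned by the forms
\begin{equation}\label{gens}
\omega\wedge\bigwedge_{j\in J}d\ell_j\cdot\prod_{j\notin J}\ell_j,\qquad
J\sub\{1,\dots,m\},\quad\omega\in\Omega_{N-m}(L).
\end{equation}
\end{stmt}

{\em Proof.}\; The cohomology in degree $0$ is $\bigcap_GI_G^{w(G)}$, which contains the forms
(\ref{gens}). We use induction on $m$. If $m=0$ or $\dim L=1$, only the empty chain contributes and
the statement is clear. Otherwise let $\ell=\ell_m$, let $\Lambda=\spn(\ell)\in\cP$, and let
$E'=(\ell_1,\dots,\ell_{m-1})$ and $w'(G)=|E'\cap G|$. A bar denotes the image in $L/\Lambda$.

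Every chain has an adapted basis containing $\ell$. Looking at monomials in these bases, we see
that multiplication by $\ell$ embeds each row of $K_{N-1}(L,\cP,w')$ in the corresponding row of
$K_N(L,\cP,w)$. In the same way, the multiples of $d\ell$ form a subcomplex $C_1$ of the cokernel,
with quotient $C_0$, where $C_\varepsilon=C(\cP,V,F)$ for
\[
V=\Omega_{N-\varepsilon}(\bar L),\qquad
F_G=\begin{cases}I_{\bar G}^{\,w(G)-\varepsilon}&\text{if }\ell\in G,\\[2pt]
I_{\bar G}^{\,w(G)}&\text{if }\ell\notin G.\end{cases}
\]

In $C_\varepsilon$, delete the members $X$ not containing $\ell$, in order of decreasing dimension.
Lemma 6(2) applies each time. If $X+\Lambda=L$, then $F_X=V$, because
$w(X)\le m-1\le N-\varepsilon$. Otherwise $Y=X+\Lambda$ is an apex, because $\bar Y=\bar X$ and
$w(Y)-\varepsilon\ge w(X)$, and all remaining members above $X$ contain $\ell$.

Now every member contains $\Lambda$. If $w(\Lambda)>\varepsilon$, then $F_\Lambda=0$ and
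$C_\varepsilon$ is acyclic. The remaining case is $\varepsilon=w(\Lambda)=1$. Then $F_\Lambda=V$,
and deleting $\Lambda$ leaves the rows for the family $E'/\Lambda$ in weight $N-1$.

By induction and the long exact sequences, the rows have no cohomology in positive degree. In
degree $0$ they are spanned by $\ell$ times the forms (\ref{gens}) for $E'$ and, if $w(\Lambda)=1$,
by $d\ell$ times lifts of the forms (\ref{gens}) for $E'/\Lambda$. All of these can be taken of the
shape (\ref{gens}) for $E$.\qqed

\medskip
Thus in Theorem 8 the complex $K_N(L,\cP,w)$ has the same cohomology as the subcomplex of
$\Omega_N(L)$ spanned by the forms (\ref{gens}). This has two consequences.

\smallskip
{\bf (A)}\, It has no cohomology in degrees above $\dim L$.

{\bf (B)}\, If it is good, then the conclusion of Theorem 3 holds for $E$.

\smallskip\noindent
For (B), some $n$-form (\ref{gens}) is not exact. It is nonzero, so $(\ell_j)_{j\in J}$ is
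independent. By (\ref{exact}), a multiple of $\prod_{j\notin J}\ell_j$ lies outside
$(x_1^p,\dots,x_n^p)$.

\begin{stmt}{Lemma 9\; (Deletion and restriction)}
Let $\ell$ be a member of a family $E$ in $L$, and put $E'=E-\ell$ and $\Lambda=\spn(\ell)$.
Suppose $\mu(\{\ell\})=1$. Suppose also that whenever $\ell\in G\in\cP(E)$ and $X=E\cap G$, either
\[
\mu(X)=\mu(X-\ell),\qquad\text{or}\qquad \mu(X)=\mu(X-\ell)+1\ \text{ and }\ \ell\notin\spn(X-\ell).
\]
If $\dim L=1$ or $\Lambda$ contains a member of $E'$, then $K[E]=K[E']$. Otherwise the projection
$K[E]\to K[E']$ fits into exact sequences
\[
H^{i-1}(K[E'/\Lambda])\to H^i(K[E])\to H^i(K[E'])\to H^i(K[E'/\Lambda]).
\]
\end{stmt}

{\em Proof.}\; In the first case the two posets agree, and so do the two functions $w$. In the
second, work on $\cP=\cP(E)$ and start from $w(G)=p\,\mu(E'\cap G)$.

This complex has the cohomology of $K[E']$. To see it, delete the members $G\notin\cP(E')$ in order
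of increasing dimension. Either $E'\cap G$ is empty and $F_G=V$, or $\spn(E'\cap G)$ is an apex.

Raise $w(\Lambda)$ from $0$ to $1$. By Lemma 7(1), the kernel of the projection is $K[E'/\Lambda]$
with degrees raised by one. Next take the other $G$ with $\mu(E\cap G)>\mu(E'\cap G)$, in order of
decreasing dimension, and raise each $w(G)$ by one. Afterwards $\lceil w(G)/p\rceil=\mu(E\cap G)$
for all $G$, so by Lemma 7(2) we have reached the cohomology of $K[E]$. It remains to show that
these last steps do not change the cohomology. By Lemma 7(1) it is enough that
$K_e(G,\cP_{<G},w)$ is acyclic at the turn of $G$, where $e=p\,\mu(E'\cap G)$.

By hypothesis $G=G_0\oplus\Lambda$, where $G_0=\spn(E'\cap G)\ne0$. The members of $\cP_{<G}$ are
$\Lambda$, $G_0$, and the spaces $H$ and $H\oplus\Lambda$ for $H\in\cP(E')$, $H\subsetneq G_0$. At
this moment
\[
w(\Lambda)=1,\qquad w(G_0)=e,\qquad w(H\oplus\Lambda)=w(H).
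\]
The rows split according to the number $b$ of factors $\ell$ or $d\ell$, that is, into the
complexes with $V=\Omega_b(\Lambda)\otimes\Omega_{e-b}(G_0)$.

If $b=0$, then $F_{G_0}=V$, $F_\Lambda=0$ and $F_{H\oplus\Lambda}=F_H$. Delete $G_0$, and then the
spaces $H$ in order of decreasing dimension, with apex $H\oplus\Lambda$. What is left is acyclic by
Lemma 6(1) with $Y=\Lambda$.

If $b>0$, then $F_\Lambda=V$, $F_{G_0}=0$ and $F_H\sub F_{H\oplus\Lambda}$. Delete $\Lambda$, and
then the spaces $H\oplus\Lambda$ in order of increasing dimension, with apex $H$. What is left is
acyclic by Lemma 6(1) with $Y=G_0$.\qqed

\medskip
Our source of good complexes is an adaptation of the cocycle of Deligne and Illusie [DI]. Let $W_2$
be the ring of Witt vectors of length two over $k$. Say that $\cP$ {\em lifts} if there is a free
$W_2$-module $\tilde L$ reducing to $L$, with direct summands $\tilde G$ reducing to the
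$G\in\cP$, such that $G\sub H$ implies $\tilde G\sub\tilde H$.

\begin{stmt}{Lemma 10}
Suppose $\dim L=n<p$, the poset $\cP$ lifts, and $w(G)\le p\dim G$ for all $G\in\cP$. Then
$K_{pn}(L,\cP,w)$ is good.
\end{stmt}

{\em Proof.}\; For each chain $\sigma$, including the empty one, choose a basis of $\tilde L$
adapted to the $\tilde G$ with $G\in\sigma$. Let $\varphi_\sigma:\tilde L\to\Sym^p\tilde L$ be the
map, semilinear for the Frobenius of $W_2$, that sends each of these basis vectors to its $p$-th
power. For every $x$ we have $\varphi_\sigma(x)\equiv x^p$ modulo $p$. Hence
\[
\zeta_\sigma=\tfrac1p\,d\varphi_\sigma,\qquad h_\sigma=\tfrac1p(\varphi_\sigma-\varphi_\varnothing)
\]
are well defined Frobenius semilinear maps from $L$ to the closed $1$-forms, and to the
polynomials, of weight $p$. They satisfy $\zeta_\sigma=\zeta_\varnothing+dh_\sigma$. If
$G\in\sigma$, then $\varphi_\sigma$ maps $\tilde G$ into $\Sym^p\tilde G$, so
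\begin{equation}\label{order}
\zeta_\sigma(x)\in I_G^p\ \text{ and }\ h_\sigma(x)-h_{\sigma'}(x)\in I_G^p\qquad
\text{if }x\in G\in\sigma\cap\sigma'.
\end{equation}

To each sequence of chains $\sigma_0\subsetneq\dots\subsetneq\sigma_r$ attach a simplex with
barycentric coordinates $t_0,\dots,t_r$. On it put
\[
\xi(x)=\sum_i t_i\,\zeta_{\sigma_i}(x)+\sum_i h_{\sigma_i}(x)\,dt_i,\qquad
\Xi=\xi(x_1)\wedge\dots\wedge\xi(x_n),
\]
where $x_1,\dots,x_n$ is the reduction of the basis chosen for the empty chain. The form $\xi(x)$
is $\zeta_\varnothing(x)$ plus the total differential, in both $t$ and $x$, of
$\sum t_ih_{\sigma_i}(x)$. So $\Xi$ is closed. It is also compatible with restriction to faces.

Suppose $G\in\sigma_0$. By (\ref{order}) and $\sum dt_i=0$, the coefficients of $\xi(x)$ lie in
$I_G^p$ for $x\in G$. Replacing $x_1,\dots,x_n$ by a basis adapted to $G$ only multiplies $\Xi$ by
a nonzero scalar. So on this simplex the coefficients of $\Xi$ lie in
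$I_G^{p\dim G}\sub I_G^{w(G)}$.

Each term of $\Xi$ has at most $n$ factors $t_i$ or $dt_i$. The integral of
$t_1^{e_1}\cdots t_r^{e_r}dt_1\cdots dt_r$ over the simplex is
$e_1!\cdots e_r!/(r+\sum e_i)!$. Since $p>n$, integration of such terms makes sense over $k$ and
satisfies Stokes' formula. We write the $dt_i$ on the left when integrating.

For a chain $\sigma$ with $s$ members, the simplices whose vertices are subsets of $\sigma$ form
the standard triangulation of the cube $[0,1]^\sigma$. Let $\omega_\sigma$ be the integral of $\Xi$
over this cube; it is a form of degree $n-s$ and weight $pn$. The face on which the coordinate $G$
is $0$ is the cube of $\sigma\sm\{G\}$. On the face where it is $1$, every vertex contains $G$, so
the integral over that face lies in $I_G^{w(G)}$. Stokes' formula therefore gives
\[
(\delta\omega)_\sigma\equiv(-1)^s\,d\omega_\sigma\quad\text{modulo }\sum_{G\in\sigma}I_G^{w(G)}.
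\]
So $((-1)^{|\sigma|}\omega_\sigma)_\sigma$ is a cocycle of degree $n$. Its image in
$\Omega_{pn}(L)$ is $\omega_\varnothing=(x_1\cdots x_n)^{p-1}dx_1\cdots dx_n$, which is not
exact.\qqed

\begin{stmt}{Lemma 11\; (Bounded families)}
For all $M$ and $n$ there is a number $p_1(M,n)$ such that the following holds for
$p\ge p_1(M,n)$. Let $B$ be a family of at most $M$ forms in $L$, where $\dim L\le n$. Suppose its
members have positive real masses $\beta_j$, of total at most $n$, with
$\mu(B\cap G)=\lceil\beta(B\cap G)\rceil$ for all $G\in\cP(B)$.

{\bf (1)}\, $K[B]$ has no cohomology in degrees above $\dim L$.

{\bf (2)}\, If $\dim L=n$ and $\mu(B\cap G)\le\dim G$ for all $G\in\cP(B)$, then $K[B]$ is good.
\end{stmt}

{\em Proof.}\; (1) Only finitely many set functions $X\mapsto\lceil\beta(X)\rceil$ can occur. Fix
one $\beta$ for each, independently of $p$, and put $b_j=\lfloor p\beta_j\rfloor$. For large $p$ we
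have $b_j\ge1$, $\sum b_j\le pn$, and $\lceil b(X)/p\rceil=\lceil\beta(X)\rceil$ for all $X$. Apply
(A) to the family in which the $j$-th form is repeated $b_j$ times, and then Lemma 7(2).

(2) By Lemma 10 it is enough to show that $\cP(B)$ lifts for large $p$. Write $B$ as the columns of
an $n\times|B|$ matrix. The matrices in which a prescribed set of minors (of all sizes) vanish, and
the other minors are invertible, form a scheme of finite type over $\mathbb Z$. Finitely many such
schemes occur. By generic smoothness in characteristic $0$ and Noetherian induction, each is a
finite union of reduced locally closed subschemes, every one of which is smooth over $\mathbb Z$ or
lies over a single prime. For large $p$ our matrix is a point of a smooth piece. So it lifts to
$W_2$ with the same vanishing minors. Any set of lifted columns then spans a direct summand of the
same rank as before. Let $\tilde G$ be the span of the lifts of $B\cap G$.\qqed

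\medskip
We now turn to families of unbounded size. Let $E$ be $p$-sparse, partitioned into nonempty
{\em cells} $E_1,\dots,E_t$. Put $a_\tau=|E_\tau|/p$ and $a(S)=\sum_{\tau\in S}a_\tau$. For a
subspace $G$, let $S(G)$ be the set of $\tau$ for which all of $E_\tau$ lies in $G$, and $T(G)$ the
set for which some but not all of $E_\tau$ lies in $G$. For $0<\theta<\eta$, call the partition
{\em $(\theta,\eta)$-regular} if the following hold.

\smallskip
{\bf (R1)}\, $\lceil a(S)+\theta a(T)\rceil=\lceil a(S)+\eta\,a(T)\rceil$ for all disjoint $S,T$.
Call this integer $\mu(S,T)$.

{\bf (R2)}\, $|E\cap G|/p\le\mu(S(G),T(G))\le\dim G$ for every $G$ spanned by members of $E$.

\begin{stmt}{Lemma 12\; (Regular partitions)}
Fix $n$, and for $\nu=1,2,\dots$ let $E^{(\nu)}$ be a nonempty $p_\nu$-sparse family in a space of
dimension $n$. Then there are $t$ and $\eta\in(0,1/n]$ such that, for every $\theta\in(0,\eta)$,
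infinitely many of the $E^{(\nu)}$ have a $(\theta,\eta)$-regular partition into $t$ cells.
\end{stmt}

{\em Proof.}\; Let $E$ be the ultraproduct of the families over a nonprincipal ultrafilter. All
subsets of $E$ below are internal, that is, given by sequences $X^{(\nu)}\sub E^{(\nu)}$. Such a
set has a mass $\alpha(X)=(|X^{(\nu)}|/p_\nu)_\nu\le n$ in the ordered field of hyperreals, and the
mass is positive if $X$ is nonempty. A {\em flat} is a set given by a sequence
$E^{(\nu)}\cap G^{(\nu)}$, with $G^{(\nu)}$ a subspace. Flats are closed under finite intersection.
Each has a rank in $\{0,\dots,n\}$, which increases strictly with strict inclusion, and
$\alpha(F)\le\operatorname{rank}F$. For $y>0$ write $x\ll y$ if $x\le\varepsilon y$ for every real
$\varepsilon>0$; here $x$ may be negative.

\smallskip
{\color{blue}Claim: Let $F$ be a flat, $X\sub E$, $y>0$, $y\ge\alpha(X)$, and let $c$ be an
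integer. Among the flats $F'$ with
\begin{equation}\label{kernel}
F\sub F'\sub F\cup X,\qquad c-\alpha(F')\ll y,
\end{equation}
only finitely many are minimal.}

\smallskip
Suppose $F_1,F_2,\dots$ are distinct minimal ones. By Ramsey's theorem we may assume that, for each
$q\le n+2$, all intersections of $q$ of them have the same rank $r_q$. Then $r_q=r_{q+1}$ for some
$q\le n+1$. So exchanging one flat does not alter a $q$-fold intersection, and all $q$-fold
intersections equal one flat $C\supseteq F$. An element outside $C$ lies in fewer than $q$ of the
$F_i$, and $F_i\sm C\sub X$. Thus every finite sum of the masses $\alpha(F_i\sm C)$ is at most
$qy$. For each real $\varepsilon>0$, some $i$ therefore has $\alpha(F_i\sm C)\le\varepsilon y$.
Hence $C$ satisfies (\ref{kernel}), contradicting minimality. This proves the claim.

\smallskip
Call a flat {\em nearly tight} if $\operatorname{rank}F-\alpha(F)\ll1$. A nearly tight flat of rank
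$c$ is minimal in (\ref{kernel}) for $F=\varnothing$, $X=E$, $y=n$. So there are finitely many.

We make the cells one at a time. We keep the set $X$ of elements not yet in a cell, a finite set
$\cA$ of flats, and a finite set of {\em open pairs} $(F,c)$ with $F\in\cA$. At the start $X=E$,
the set $\cA$ consists of the nearly tight flats (among them $\varnothing$), and the open pairs are
$(\varnothing,c)$ for $0\le c<n$. While $X\ne\varnothing$, do the following.

\smallskip
(i) Replace each open pair $(F,c)$ by the pairs $(F',c)$ with $F'$ minimal in (\ref{kernel}) for
$y=\alpha(X)$. Add these $F'$ to $\cA$.

(ii) Membership in the flats of $\cA$ divides $X$ into finitely many classes. Make a class $C$ of
largest mass a cell, and remove it from $X$.

\smallskip
In (i) a pair is either kept, or replaced by finitely many pairs (possibly none) whose flats have
larger rank. By K\"onig's lemma there are only finitely many replacements. After the last one, each
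round lowers the number of classes. So the process stops, with cells $E_1,\dots,E_t$. Every flat of
$\cA$ is a union of cells: a new cell respects the flats present, and a new flat $F'$ respects the
earlier cells because $F'\sm F\sub X$.

For each flat $H$ and each integer $c$ with $0\le c<\alpha(H)$, one of the following holds at the
start and after every round.

\smallskip
(a) There is an open pair $(F,c)$ with $F\sub H\sub F\cup X$.

(b) There are $F\in\cA$ with $F\sub H$, and a cell $C$ meeting $H\sm F$, such that
$c-\alpha(F)\ll\alpha(C)$.

\smallskip\noindent
Indeed, (a) holds at the start, and (b) persists. If (a) holds before a round, then $H$ satisfies
(\ref{kernel}), so it contains a minimal $F'$. The new cell $C$ has mass at least
$2^{-|\cA|}\alpha(X)$. If it meets $H\sm F'$ we get (b), and if not we get (a).

Let $a_\tau=\alpha(E_\tau)$. Let $S$ index the cells contained in $H$, and $T$ the other cells
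meeting $H$. At the end $X=\varnothing$. In case (a), $H$ is a union of cells and
$a(S)=\alpha(H)>c$. In case (b), $C$ is disjoint from $F$, so
$a(S)+\theta a(T)\ge\alpha(F)+\theta\alpha(C)>c$ for every real $\theta\in(0,1]$. This gives the
first inequality of (R2).

For any disjoint $S,T$, the integer $\lceil a(S)+\theta a(T)\rceil$ is a monotone function of the
real number $\theta\in(0,1]$, with values in $\{0,\dots,n\}$. So there is a real $\eta\in(0,1/n]$
such that all these functions are constant on $(0,\eta]$. This gives (R1).

For the second inequality of (R2), let $H_0$ be the flat spanned by the cells contained in $H$. If
$H_0\ne H$, then $a(S)+\eta\,a(T)\le\operatorname{rank}H_0+1\le\operatorname{rank}H$. There are
only finitely many flats with $H_0=H$. If such a flat is nearly tight, then $T=\varnothing$ and the
inequality is clear. If it is not, then $\operatorname{rank}H-a(S)$ exceeds a positive real number,
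and the inequality holds once we decrease $\eta$.

For each fixed real $\theta\in(0,\eta)$, conditions (R1) and (R2) are first order. By \L o\'s's
theorem they hold for all $\nu$ in a member of the ultrafilter.\qqed

\begin{stmt}{Theorem 13}
Given $n$, $t$ and $\eta\in(0,1/n]$, there are $\theta\in(0,\eta)$ and $p_2$ with the following
property. If $p\ge p_2$, then the conclusion of Theorem 3 holds for every $p$-sparse family $E$ in
an $n$-dimensional space $L$ that has a $(\theta,\eta)$-regular partition into $t$ cells.
\end{stmt}

{\em Proof.}\; Put $\rho=\lceil2n/\eta\rceil$, $M_0=t\rho$ and $M_{i+1}=M_i+2^{M_i}$. Let
\[
M=M_{n+t},\qquad\theta=\eta/(2M),\qquad p_2=p_1(M,n).
\]
Number the cells so that $a_1\le\dots\le a_t$, and let $Z_\tau=\spn E_\tau$.

Enlarge the $\tau$-th cell by a family $R_\tau$ of $\rho$ general vectors of $Z_\tau$. Here general
means that any $\dim Z_\tau$ of them span $Z_\tau$, and that none lies in a sum of the spaces
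$Z_1,\dots,Z_t$ unless this sum contains $Z_\tau$. Such vectors exist because $k$ is infinite. Let
$R=\bigcup R_\tau$ and $E^+=E\cup R$. From now on ``cell'' means enlarged cell; the numbers
$a_\tau$ are unchanged. For $X\sub E^+$ let $S_X=\{\tau:R_\tau\sub X\}$, let $T_X$ be the set of
the other $\tau$ whose cell meets $X$, and put
\[
\mu(X)=\mu(S_X,T_X).
\]

Let $R\sub D\sub E^+$, let $G$ be any subspace of $L$, and let $X=D\cap G$. Then $S_X=S(G)$. We
record three facts.

\smallskip
{\em First, $\mu(X)\le\dim G$.} Let $G_0=\sum_{\tau\in S(G)}Z_\tau$. If $G_0\ne G$, then
$a(S_X)+\eta\,a(T_X)\le\dim G_0+1\le\dim G$, by sparsity. If $G_0=G$, then $T_X\sub T(G)$ by the
choice of $R$, and (R2) applies.

\smallskip
{\em Second, if $|D|\le M$, there are positive masses $\beta$ on $D$, of total at most $n$, with
$\mu(D\cap G)=\lceil\beta(D\cap G)\rceil$ for all $G$.} In the $\tau$-th cell, give each member of
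$D\sm R$ mass $\theta a_\tau$, and divide the rest of $a_\tau$ equally among the members of
$R_\tau$. Each of these gets at least $a_\tau/(2\rho)\ge\theta a_\tau$ and at most $a_\tau/\rho$. A
cell with $\tau\in S_X$ contributes $a_\tau$ to $\beta(X)$. If $\tau\in T_X$, then $G$ contains
fewer than $n$ members of $R_\tau$, so the contribution lies between $\theta a_\tau$ and
$(n/\rho+M\theta)a_\tau\le\eta a_\tau$. Now use (R1).

\smallskip
{\em Third, if $s\notin S\cup T$ and $T$ contains an index larger than $s$, then
$\mu(S,T\cup\{s\})=\mu(S,T)$.} This follows from (R1), because
$\theta a(T\cup\{s\})\le2\theta a(T)\le\eta\,a(T)$.

\smallskip
We delete the members of $E^+$ cell by cell, the smallest cell first, keeping a bounded number from
each. A {\em state} consists of a proper subspace $Q\subset L$, an index $1\le s\le t+1$, and
families $R\sub B\sub D\sub E^+$ such that
\begin{itemize}
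\item no member of $D$ lies in $Q$;
\item every member of $D\sm B$ lies in a cell of index at least $s$;
\item $|B|\le M_{\dim Q+s-1}$.
\end{itemize}

\smallskip
{\color{blue}Claim: For every state, $K[D/Q]$ has no cohomology in degrees above $\dim(L/Q)$. If
$Q=0$, it is good.}

\smallskip
We use downward induction on $\dim Q+s$. If $s=t+1$, then $D=B$ has at most $M$ members, and the
claim follows from Lemma 11 and the first two facts.

Let $s\le t$. For each $Y\sub B$ such that $Q+\spn Y$ contains a member of $D$ from the $s$-th
cell, choose one such member as a {\em witness}. Let $B'$ consist of $B$ and the witnesses, so
$|B'|\le M_{\dim Q+s}$. Remove from $D$, one at a time, the members of the $s$-th cell that are not
in $B'$. The final family forms a state with $Q$, $s+1$ and $B'$, so the claim holds for it. We
show that the claim passes back through each removal.

Suppose $\ell$ is being removed from the current family $D'$. We check the hypotheses of Lemma 9
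for $D'/Q$. We have $\mu(\{\ell\})=\lceil\theta a_s\rceil=1$. Let $G$ contain $Q$ and $\ell$, let
$X=D'\cap G$, and suppose $\mu(X)\ne\mu(X-\ell)$. Since $\ell\notin R$, we have $S_{X-\ell}=S_X$.
So $s\in T_X$, and $\ell$ is the only member of $X$ in the $s$-th cell. The two values differ by
exactly one, since $\theta a_s<1$. By the third fact, $T_X$ contains no index larger than $s$. Thus
a member of $X-\ell$ either lies in a cell of index less than $s$, and then it is in $B$, or lies
in a cell with index in $S_X$, and then it is in the span of $R\cap X$. Hence
\[
Q+\spn(X-\ell)=Q+\spn(B\cap X).
\]
If $\ell$ lay in this subspace, the witness for $Y=B\cap X$ would be a second member of $X$ in the
$s$-th cell. So it does not, and Lemma 9 applies.

Either $K[D'/Q]=K[(D'-\ell)/Q]$ and there is nothing to prove, or $Q'=Q+\spn(\ell)$ is a proper
subspace containing no member of $D'-\ell$. In the second case $Q'$, $s$, $B'$ and $D'-\ell$ form a
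state. Put $r=\dim(L/Q)$. By induction $H^i(K[(D'-\ell)/Q'])=0$ for $i\ge r$. The exact sequence of
Lemma 9 shows that
\[
H^i(K[D'/Q])\to H^i(K[(D'-\ell)/Q])
\]
is injective for $i>r$ and onto for $i=r$. Both parts of the claim therefore pass from $D'-\ell$ to
$D'$. This proves the claim.

\smallskip
Take $Q=0$, $s=1$, $B=R$ and $D=E^+$. Then $K[E^+]$ is good. For $G\in\cP(E)$, (R2) gives
$|E\cap G|\le p\,\mu(E^+\cap G)$. So $K[E^+]$ projects onto $K_{pn}(L,\cP(E),w)$ with
$w(G)=|E\cap G|$, and this complex is good too. Since $|E|\le pn$, (B) applies.\qqed

\medskip
{\em Proof of Theorem 3.}\; If the theorem fails for some $n$, there are counterexamples
$E^{(\nu)}$, necessarily nonempty, in characteristics $p_\nu\to\infty$. Take $t$ and $\eta$ from
Lemma 12, and then $\theta$ and $p_2$ from Theorem 13. Some $E^{(\nu)}$ with $p_\nu\ge p_2$ has a
$(\theta,\eta)$-regular partition into $t$ cells. By Theorem 13 it is not a counterexample.\qqed

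\medskip
For the corollaries we use the Combinatorial Nullstellensatz [Al]: if a polynomial of total degree
$\sum b_j$ has a nonzero coefficient at $\prod y_j^{b_j}$, and $|A_j|>b_j$ for all $j$, then it is
nonzero somewhere on $\prod A_j$.

\medskip
{\em Proof of Corollary 4.}\; Read the columns of $(B_1\ \cdots\ B_p)$ as $pn$ linear forms. The
product in Theorem 3 has degree at least $(p-1)n$ and lies outside $(x_1^p,\dots,x_n^p)$. So it has
exactly $(p-1)n$ factors, and its coefficient at $(x_1\cdots x_n)^{p-1}$ is nonzero. The permanent
of the corresponding columns of the stacked matrix is $((p-1)!)^n$ times this coefficient. This
proves Conjecture 2.

Now repeat each $v_j$ exactly $|A_j|-1$ times. The hypothesis is the condition in Edmonds' base
packing theorem [Ed] for this multiset to contain $p$ disjoint bases; the same step is used in
[Yu]. So there are $b_j<|A_j|$, with $\sum b_j=(p-1)n$, such that the stacked matrix with $b_j$
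copies of the column $v_j$ has nonzero permanent. For $u\in Z_p^n$ consider
\[
\prod_{i=1}^n\Big(1-\big(\textstyle\sum_jy_j(v_j)_i-u_i\big)^{p-1}\Big).
\]
Its coefficient at $\prod y_j^{b_j}$ is, up to sign, that permanent divided by $\prod b_j!$. So it
is nonzero at some $y\in\prod A_j$, and then $\sum y_jv_j=u$. The case $A_j=\{0,1\}$ gives
Conjecture 1.\qqed

\medskip
{\em Proof of Corollary 5.}\; (1) Repeat $\ell_j$ exactly $|D_j|+1$ times and apply Theorem 3. At
most one copy of each form is discarded, so $\prod\ell_j^{|D_j|}$ has a monomial with all exponents
below $p$. Apply the Nullstellensatz to $\prod_j\prod_{c\in D_j}(\ell_j-c)$ on $Z_p^n$. By adding
unused variables, (1) holds in every smaller dimension as well.

(2) Let $E$ be the family of normals, and suppose $|E|\le pn/2$. Choose a subspace $G$ maximizing
$2|E\cap G|-p\dim G$. The value is $0$ at $G=0$ and at most $0$ at the whole space, so we may take
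$G$ proper. Then $E\cap G\ne E$, and by irredundancy some point $z$ lies on no hyperplane with
normal in $G$. These hyperplanes miss all of $z+G^\perp$. By maximality, the other normals, taken
modulo $G$, satisfy the hypothesis of (1) with $|D_j|=1$. So some point of $z+G^\perp$ is not
covered, a contradiction.

For $n=2h$, use coordinates $x_i,y_i$ with $1\le i\le h$. Take the $ph$ hyperplanes $x_i=cy_i$,
$c\in Z_p$, and the hyperplane $\sum y_i=0$. A point missing the first $ph$ has all $y_i=0$, so
this is a cover. The point with all $(x_i,y_i)=(1,0)$ lies only on the last hyperplane. Changing
its $i$-th pair to $(c,1)$ gives a point lying only on $x_i=cy_i$. So the cover is irredundant, and
its normals have rank $n$.\qqed

\head{References}

{\small\parindent0pt\parskip3pt

[Al] N. Alon, Combinatorial Nullstellensatz, {\em Combin. Probab. Comput.} 8 (1999), 7--29.

[ALM] N. Alon, N. Linial, R. Meshulam, Additive bases of vector spaces over prime fields,
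{\em J. Combin. Theory Ser. A} 57 (1991), 203--210.

[Bl] A. Blokhuis, On the size of a blocking set in $PG(2,p)$, {\em Combinatorica} 14 (1994),
111--114.

[DI] P. Deligne, L. Illusie, Rel\`evements modulo $p^2$ et d\'ecomposition du complexe de de Rham,
{\em Invent. Math.} 89 (1987), 247--270.

[DV] M. DeVos, Matrix choosability, {\em J. Combin. Theory Ser. A} 90 (2000), 197--209.

[Ed] J. Edmonds, Lehman's switching game and a theorem of Tutte and Nash-Williams,
{\em J. Res. Nat. Bur. Standards} 69B (1965), 73--77.

[ESV] H. Esnault, V. Schechtman, E. Viehweg, Cohomology of local systems on the complement of
hyperplanes, {\em Invent. Math.} 109 (1992), 557--561.

[Eur] C. Eur, Cohomologies of tautological bundles of matroids, {\em Selecta Math.} 30 (2024).

[Ha] N. Hara, A characterization of rational singularities in terms of injectivity of Frobenius
maps, {\em Amer. J. Math.} 120 (1998), 981--996.

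[Ja] A. Jafari, A nowhere-zero point for several linear mappings simultaneously, arXiv:2608.23647.

[JLPT] F. Jaeger, N. Linial, C. Payan, M. Tarsi, Group connectivity of graphs: a nonhomogeneous
analogue of nowhere-zero flow properties, {\em J. Combin. Theory Ser. B} 56 (1992), 165--182.

[Liu] R. Liu, Vanishing theorems on wonderful varieties, arXiv:2511.00696.

[MS] V. B. Mehta, V. Srinivas, A characterization of rational singularities, {\em Asian J. Math.}
1 (1997), 249--271.

[NPT] J. Nagy, P. P. Pach, I. Tomon, Additive bases, coset covers, and non-vanishing linear maps,
arXiv:2111.13658.

[Pe] C. Peng, Addition theorems in elementary abelian groups, I, {\em J. Number Theory} 27 (1987),
46--57.

[Yu] Y. Yu, The permanent rank of a matrix (part three): note on the Additive Basis Conjecture,
arXiv:2510.01300.

}

\end{document}
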